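\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ha{\mathbb{H}}
\newcommand\T{\mathbb{T}}
\newcommand\F{\mathcal{F}}
\newcommand\SL{\mathrm{SL}_2(\Z)}
\newcommand\im{\operatorname{Im}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\res{\operatornamewithlimits{Res}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[A converse theorem for meromorphic Jacobi forms]{A converse theorem for the Fourier coefficients of meromorphic Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the poles of a meromorphic Jacobi form are torsion points, then its Fourier coefficients are known to be built from mock modular forms in positive index and from partial theta functions in negative index. We determine what happens for arbitrary poles. In one elliptic variable and non-zero index, each individual coefficient either is of this known type or has infinitely many linearly independent branches. In particular, convergence in the unit disc alone forces mock or partial theta structure. For any number of elliptic variables and any matrix index, we show that the coefficients continue to the upper half-plane exactly when the poles lie on torsion hyperplanes. This characterizes theta blocks by a growth condition. In degree $g\geq2$, continuation to the Siegel half-space excludes poles in the elliptic variable altogether.
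\end{abstract}

\maketitle

\section{Introduction and statement of results}

A basic fact in the theory of Jacobi forms of Eichler and Zagier \cite{EZ} is that the Fourier coefficients of a holomorphic Jacobi form in its elliptic variable are modular forms. Many of the Jacobi forms met in combinatorics, Lie theory and physics have poles, and it is natural to ask what takes the place of this fact. Write $e(x):=e^{2\pi ix}$, $q:=e(\tau)$, $\zeta:=e(z)$ and $v:=\im(\tau)$. By a \emph{meromorphic Jacobi form} we mean any quotient of two holomorphic ones (see Section \ref{JacobiS}). In one elliptic variable, we consider such forms $\phi(z)=\phi(z;\tau)$ with
\begin{equation}\label{ell}
\phi(z+\lambda\tau+\mu)=(-1)^{2m\mu+\lambda\varepsilon}e\left(-m\left(\lambda^2\tau+2\lambda z\right)\right)\phi(z)\qquad(\lambda,\mu\in\Z),
\end{equation}
where $m\in\frac12\Z\setminus\{0\}$ is the index and $\varepsilon\in\{0,1\}$. If $\phi$ is holomorphic along $(z_0+\R)\times\{\tau_0\}$, then the Fourier coefficients
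\begin{equation}\label{coeff}
h_\ell(\tau):=q^{-\frac{\ell^2}{4m}}\int_{z_0}^{z_0+1}\phi(z;\tau)e(-\ell z)\,dz\qquad(\ell\in m+\Z)
\end{equation}
are holomorphic near $\tau_0$.

For $m>0$, Zwegers \cite{Zw} decomposed $\phi$ using Appell--Lerch sums and real-analytic modular forms. For poles in $\Q\tau+\Q$, his work and that of Dabholkar, Murthy and Zagier \cite{DMZ}, Bringmann and Folsom \cite{BF}, and Olivetto \cite{Ol} describes the $h_\ell$ in terms of mock modular forms. For $m<0$, Bringmann, Rolen and Zwegers \cite{BRZ}, extending \cite{BCR}, expressed the $h_\ell$ through partial theta functions evaluated at the poles. These values are quantum modular forms if, once again, the poles lie in $\Q\tau+\Q$. Families of examples in two elliptic variables are treated in \cite{BKMN,BKMZ}.

However, the zeros of a typical Jacobi form, and hence the poles of a typical quotient, are not torsion points. In this paper, we make no assumption on the poles. We show that the known cases account for every Fourier coefficient which is a meromorphic function on the upper half-plane $\Ha$ at all.

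We say that a meromorphic Jacobi form on $\C^n\times\Ha$ has \emph{torsion poles} if each irreducible component of its polar divisor is either a fibre $\{\tau=\mathrm{const}\}$ or a hyperplane
\[a\cdot z=\alpha\tau+\beta\qquad\left(a\in\Z^n\setminus\{0\},\ \alpha,\beta\in\Q\right).\]
Let $\mathcal Q$ be the $\C$-algebra generated by the rational powers of $q$, the Eisenstein series $E_2$, and the quotients of holomorphic modular forms of integral or half-integral weight on subgroups of finite index. For positive $M\in\frac12\Z$, define the partial theta function and the Appell--Lerch sum
\begin{align*}
\vartheta^+_{\ell,\varepsilon,M}(w)&:=\sum_{k\geq0}(-1)^{k\varepsilon}q^{\frac{(2Mk-\ell)^2}{4M}}e\left((2Mk-\ell)w\right),\\
A_{M,\varepsilon}(z,w)&:=e\left(M(z-w)\right)\sum_{k\in\Z}\frac{(-1)^{k\varepsilon}q^{Mk(k+1)}\zeta^{2Mk}}{1-q^ke(z-w)}.
\end{align*}
For $m<0$, let $\mathcal M_m$ be the $\mathcal Q$-module spanned by $1$ and the derivatives $\partial_w^j\vartheta^+_{\ell,\varepsilon,-m}(w)$, $j\geq0$, at points $w\in\Q\tau+\Q$. For $m>0$, let it be spanned by $1$ and the $\partial_w^jA_{m,\varepsilon}(z,w)$ at points $z,w\in\Q\tau+\Q$ with $z-w\notin\Z\tau+\Z$. These are the functions of partial theta type and of mock modular type which occur in the works above. Finally, set $f_\ell(z):=q^{\ell^2/(4m)}\zeta^{-\ell}\phi\left(z-\frac{\ell\tau}{2m}\right)$ and
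\[f^\pm_\ell(z):=\frac1{4|m|}\sum_{j\bmod 2|m|}\left(f_\ell\left(z+\frac j{2m}\right)\pm f_\ell\left(-z+\frac j{2m}\right)\right).\]
We shall see that $h_\ell$ continues analytically along every path avoiding a certain discrete subset of $\Ha$. Its continuations along loops are its \emph{branches}. Our first result concerns a single coefficient.

\begin{theorem}\label{main1}
Let $\phi$ be a meromorphic Jacobi form satisfying \eqref{ell}, with arbitrary poles, and let $h_\ell$ be any one of the coefficients \eqref{coeff}. The following are equivalent.
\begin{enumerate}
\item[(i)] The function $h_\ell$ extends meromorphically to $\Ha$.
\item[(ii)] It satisfies a non-trivial homogeneous linear differential equation whose coefficients are meromorphic on $\Ha$.
\item[(iii)] Its branches span a finite-dimensional vector space over $\C$.
\item[(iv)] It belongs to $\mathcal M_m$.
\end{enumerate}
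These conditions imply that $f_\ell^+$ has torsion poles. For the canonical contour $z_0=-\frac{\ell\tau_0}{2m}$ of \cite{DMZ}, they are equivalent to this.
\end{theorem}

If $z_0=\lambda\tau_0$ with generic $\lambda\in\R$ and $\im(\tau_0)$ large, then $h_\ell$ is a $q$-series, and we obtain a dichotomy for its growth.

\begin{corollary}\label{growth}
If $h_\ell=\sum_{k\geq k_0}a(k)q^{k/N}$, then either $h_\ell\in\mathcal M_m$ or $\limsup_{k\to\infty}|a(k)|^{1/k}>1$.
\end{corollary}

The second alternative occurs in very simple cases. Let $\phi_{-2,1}$ and $\phi_{0,1}$ be the standard weak Jacobi forms of index one, so that $2\phi_{0,1}$ is the elliptic genus of a K3 surface.

\begin{corollary}\label{K3}
For every contour, every Fourier coefficient of $1/\phi_{0,1}$ and of $\phi_{-2,1}^2/\phi_{0,1}$ has infinitely many linearly independent branches.
\end{corollary}

\begin{remark}
The residue formulas of \cite{BRZ} hold for arbitrary poles. Corollary \ref{K3} shows that their interpretation by quasimodular forms and partial theta functions at torsion points does not.
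\end{remark}

One coefficient cannot detect all the poles of $\phi$, since it may vanish by symmetry. Our second result shows that the coefficients together do detect them, in any number of variables. Write $z\in\C^n$ as $z=\lambda\tau+\mu$ with $\lambda,\mu\in\R^n$. After rescaling $z$, we may suppose that $\phi$ is $\Z^n$-periodic. For almost every $\lambda_0\in\R^n$ there are $\delta,v_0>0$ such that $\phi$ is holomorphic on
\begin{equation}\label{tube}
|\lambda-\lambda_0|\leq\delta,\qquad v\geq v_0
\end{equation}
(see Lemma \ref{denominator}). We fix any such region and define, for $v\geq v_0$,
\[c_\ell(\tau):=\int_{\lambda_0\tau+[0,1]^n}\phi(z;\tau)e(-\ell\cdot z)\,dz\qquad(\ell\in\Z^n).\]

\begin{theorem}\label{main2}
Let $\phi$ be a $\Z^n$-periodic meromorphic Jacobi form on $\C^n\times\Ha$ of any matrix index, possibly indefinite or degenerate. The following are equivalent.
\begin{enumerate}
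\item[(i)] Every $c_\ell$ extends meromorphically to $\Ha$.
\item[(ii)] For all but finitely many $\ell$, the function $c_\ell$ extends holomorphically to the complement of a closed discrete subset of $\Ha$, which may depend on $\ell$.
\item[(iii)] The form $\phi$ has torsion poles.
\end{enumerate}
\end{theorem}

\begin{remark}
The closest earlier result is due to van Ittersum \cite{vI}. He showed that the poles lie on torsion hyperplanes if one assumes that their coordinates $(\lambda,\mu)$ do not vary with $\tau$. The last step of our proof is of the same kind. The main difficulty in Theorem \ref{main2} comes before that step: (ii) gives no bound on the continued coefficients, and we must prove that the continued Fourier series converges.
\end{remark}

Let $\vartheta$ be the odd Jacobi theta function and $\eta$ the Dedekind eta function. In one variable, Gritsenko, Skoruppa and Zagier \cite[Section 4]{GSZ} characterized their generalized theta blocks by the location of their zeros. Theorem \ref{main2} gives a characterization by growth.

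\begin{corollary}\label{blocks}
Let $\psi\neq0$ be a weakly holomorphic Jacobi form on $\SL\ltimes\Z^{2n}$ with trivial multiplier. The $q$-series $c_\ell$ attached to $1/\psi$ all converge for $0<|q|<1$ if and only if $\psi$ is a finite product
\[\psi=C\,\eta^t\prod_{a\in\Z^n\setminus\{0\}}\vartheta(a\cdot z)^{\nu(a)}\qquad\left(C\in\C^\times,\ t,\nu(a)\in\Z\right).\]
\end{corollary}

One might hope to construct mock or false Siegel modular forms as Fourier coefficients of meromorphic Jacobi forms of degree $g\geq2$, such as negative powers of the Riemann theta function. Our last result shows that this yields no new family of functions on the Siegel half-space $\Ha_g$. Let $\phi$ be a $\Z^{r\times g}$-periodic quotient of holomorphic Jacobi forms on $\C^{r\times g}\times\Ha_g$ (see \cite{Zi}). In place of \eqref{tube}, fix an open ball $\mathcal U\subset\R^{r\times g}$, an open ball $\mathcal Y$ of positive definite matrices, and $v_0>0$, such that $\phi$ is holomorphic at $(\lambda\tau+\mu,\tau)$ whenever $\lambda\in\mathcal U$ and $\im(\tau)\in t\mathcal Y$ for some $t>v_0$. Such regions exist by the argument of Lemma \ref{denominator}. Define the $c_\ell$ as before.

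\begin{theorem}\label{main3}
Let $g\geq2$. If all but finitely many $c_\ell$ extend meromorphically to $\Ha_g$, then the polar divisor of $\phi$ is pulled back from $\Ha_g$. In particular, $\phi$ is an entire function of $z$ for generic $\tau$.
\end{theorem}

Theorem \ref{main1} rests on the Gaussian factors which the residues of $\phi$ acquire under monodromy. For Theorem \ref{main2}, we transport the cycle of integration towards the real line, bound how far it moves, and apply the maximum principle to the rate of growth of $c_\ell(\tau)$ in $\ell$. Section \ref{PrelimS} collects the tools needed for this, and Section \ref{ProofS} contains the proofs.

\section{Preliminaries}\label{PrelimS}

\subsection{Jacobi forms and their polar divisors}\label{JacobiS}
Our holomorphic Jacobi forms have weight in $\frac12\Z$ and a rational symmetric matrix as index. They transform, with a multiplier of finite order, under a subgroup of finite index in $\SL\ltimes\Z^{2n}$, and they satisfy the usual condition at every cusp. The class of their quotients contains the weakly holomorphic Jacobi forms. It is stable under sign changes of the variables, under the slash operators of translations by $\Q^n\tau+\Q^n$ (compare \cite[\S1]{EZ}), and under sums of forms of equal weight and index. We call an irreducible hypersurface \emph{horizontal} if it is not pulled back from the space of the modular variable.

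It is convenient to enclose the poles in a divisor of standard shape.

\begin{lemma}\label{denominator}
Any finitely many meromorphic Jacobi forms on $\C^n\times\Ha$ are holomorphic outside a set
\[Z=\left\{P\left(E_4,E_6,\wp(z_1),\dots,\wp(z_n)\right)=0\right\}\cup\bigcup_{j=1}^n\{z_j\in\Z\tau+\Z\},\]
where $P\neq0$ is a weighted homogeneous polynomial. For each $\lambda_0$ outside countably many hyperplanes, there are $\delta,v_0>0$ such that \eqref{tube} is disjoint from $Z$.
\end{lemma}

\begin{proof}
Take a suitable power of a common denominator. Multiply together its translates by coset representatives in $\SL\ltimes\Z^{2n}$ and by all sign changes of the $z_j$. We obtain a holomorphic Jacobi form $\Psi_0\neq0$ on the full group, even in each $z_j$, of diagonal index $(d_1,\dots,d_n)$. The quotient $\Psi_0/\prod_j\phi_{-2,1}(z_j)^{d_j}$ is even and elliptic in each $z_j$, with poles only at lattice points. It is therefore a polynomial in the $\wp(z_j)$, and the Laurent expansion at $z=0$ shows that its coefficients are holomorphic modular forms on $\SL$. This defines $P$. The set $Z$ is the zero set of the holomorphic Jacobi form
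\[\Psi:=\Psi_0\prod_{j=1}^n\eta^{24}\phi_{-2,1}(z_j)=\sum_{k,r}a(k,r)q^ke(r\cdot z).\]

We have $|q^ke(r\cdot z)|=e^{-2\pi v(k+r\cdot\lambda)}$, and $k\gg|r|^2$ whenever $a(k,r)\neq0$. For $\lambda_0$ outside countably many hyperplanes, the numbers $k+r\cdot\lambda_0$ are distinct. Hence, for $\lambda$ in a small ball about $\lambda_0$, one of the exponents $k+r\cdot\lambda$ which occur is smaller than all others by a fixed positive amount. The corresponding term dominates the sum of the others for large $v$.
\end{proof}

We also record the known case of Theorem \ref{main1} in the form we need.

\begin{lemma}\label{torsioncase}
The Laurent coefficients of a meromorphic Jacobi form in one elliptic variable at a point of $\Q\tau+\Q$ lie in $\mathcal Q$. If $\phi$ satisfies \eqref{ell} and has torsion poles, then $h_\ell\in\mathcal M_m$.
\end{lemma}

\begin{proof}
A slash operator moves the point to $z=0$. After multiplication by $\exp(cE_2z^2)$ for a suitable constant $c$, the Taylor coefficients of a holomorphic Jacobi form at $0$ are modular. Applying this to the numerator and the denominator gives the first claim.

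For the second, we may take $z_0=\lambda\tau+\mu$ with no poles on the boundary of $z_0+[0,1]\tau+[0,1]$. If $m<0$, then \cite[Theorem 1.4]{BRZ} states that $h_\ell$ is $2\pi i$ times the sum of the residues of $\phi\,\vartheta^+_{\ell,\varepsilon,-m}$ in this parallelogram. Thus $h_\ell\in\mathcal M_m$.

If $m>0$, we follow \cite{Zw,DMZ}. As a function of $z$, $A_{m,\varepsilon}(z,w)$ satisfies \eqref{ell}. Its poles are simple and lie in $w+\Z\tau+\Z$, and its residue at $w$ is $-\frac1{2\pi i}$. So there is a $\mathcal Q$-linear combination $\Pi$ of the $\partial_w^jA_{m,\varepsilon}(z,w)$, with $w$ running over the poles, such that $\phi-\Pi$ is entire in $z$. Then
\[\phi-\Pi=\sum_{r\in(m+\Z)/2m\Z}t_r\theta_r,\qquad\theta_r(z):=\sum_{k\in\Z}(-1)^{k\varepsilon}q^{\frac{(r+2mk)^2}{4m}}\zeta^{r+2mk},\]
where the $t_r$ depend only on $\tau$. Choose $2m$ torsion points $z_i$, away from the poles, with $\det(\theta_r(z_i))\not\equiv0$. This determinant is a power of $q$ times a modular form, hence a unit in $\mathcal Q$. Cramer's rule gives $t_r\in\mathcal M_m$. Expanding geometric series, we see that only finitely many terms of each Appell--Lerch sum contribute to a given Fourier coefficient of $\Pi$. That coefficient therefore lies in $\mathcal Q$.
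\end{proof}

\subsection{Isotopies}
Let $Z$ be as in Lemma \ref{denominator}. Put $\T:=(\R/\Z)^{2n}$ and $Z_\tau:=\{(\lambda,\mu)\in\T:(\lambda\tau+\mu,\tau)\in Z\}$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$, the invariance of $Z$ reads
\begin{equation}\label{betti}
Z_{\gamma\tau}=\gamma_*Z_\tau,\qquad\gamma_*(\lambda,\mu):=(d\lambda-c\mu,\ a\mu-b\lambda).
\end{equation}
An \emph{isotopy along} a path $p\colon[0,1]\to\Ha$ is a continuous family of homeomorphisms $\Theta_t$ of $\T$ with $\Theta_0=\mathrm{id}$ and $\Theta_t(Z_{p(0)})=Z_{p(t)}$. It lifts uniquely to an isotopy $\widetilde\Theta_t$ of $\R^{2n}$ starting at the identity. Its \emph{displacement} is $\sup_x|\widetilde\Theta_1(x)-x|$, which is finite by periodicity. Let $\F$ be the closed standard fundamental domain of $\SL$.

\begin{lemma}\label{isotopy}\
\begin{enumerate}
\item[(i)] There is a finite union $\Sigma\subset\Ha$ of $\SL$-orbits such that every path in $\Ha\setminus\Sigma$ admits an isotopy.
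\item[(ii)] There are finitely many connected open sets $W_j\subset\F$, covering $\F$ up to measure zero, and a constant $C$, such that every path inside one $W_j$ admits an isotopy of displacement at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $Z$ defines an algebraic divisor in the $n$-th fibre power of the universal elliptic curve over $\Gamma(3)\backslash\Ha$. A proper morphism of complex varieties is topologically locally trivial over a dense Zariski open subset of the base, compatibly with any given closed subvariety \cite{Ve}. Pulling back to a path gives the claim.

(ii) The structure $\R_{\mathrm{an},\exp}$ is o-minimal \cite{DMM}. Peterzil and Starchenko \cite{PS} proved that $\wp(\lambda\tau+\mu;\tau)$ is definable in it for $\tau\in\F$ and $\lambda,\mu\in[0,1)$. The restrictions of $E_4$ and $E_6$ to $\F$ are also definable. Hence so is the family $(Z_\tau)_{\tau\in\F}$, where we embed $\T$ as a product of unit circles.

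By the o-minimal form of Hardt's theorem \cite[Chapter 9, Theorem 1.7]{vdD}, $\F$ is a finite union of cells over each of which the family of pairs $(\T,Z_\tau)$ is definably trivial. Let the $W_j$ be the open cells. Over $W_j$ we obtain a definable continuous family of homeomorphisms $\Theta_\tau$ of $\T$, equal to the identity at some point $\tau_j$, with $\Theta_\tau(Z_{\tau_j})=Z_\tau$.

As $W_j$ is contractible, each coordinate of $(\tau,x)\mapsto\Theta_\tau(x)-x$ lifts to a continuous real function on $W_j\times\T$ which vanishes at $\tau_j$. Cover $\R/\Z$ by two closed half-circles. Their preimages under this coordinate are definable, so they have finitely many connected components. On each component the lift varies by at most $\frac12$. Thus the lifts are bounded, and $\Theta_{p(t)}\Theta_{p(0)}^{-1}$ is the required isotopy.
\end{proof}

\subsection{Subharmonic functions}
We use the following standard facts, which can be found in Chapters 2 and 3 of \cite{Ra}. The constant $-\infty$ counts as subharmonic.
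\begin{enumerate}
\item[(P1)] For a sequence of subharmonic functions which is locally uniformly bounded above, the upper semicontinuous regularization of the $\limsup$ is subharmonic. If the functions are non-negative and the $\limsup$ is zero, then they tend to zero locally uniformly.
\item[(P2)] A subharmonic function which is bounded above near an isolated singularity extends subharmonically across it.
\item[(P3)] Let $G$ be subharmonic on a quarter-plane with $G(w)\leq O(1+|w|)$. If $\limsup G\leq C$ at every finite boundary point, then $G\leq C$.
\item[(P4)] Let $G$ be subharmonic and bounded above on a half-plane. If $\limsup G\leq C$ at all but countably many boundary points, then $G\leq C$.
\item[(P5)] A subharmonic function on $\C$ with $G(w)\leq o(\log|w|)$ as $w\to\infty$ is constant.
\end{enumerate}

\section{Proofs of the main results}\label{ProofS}

\subsection{A single coefficient in one variable}
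Here $n=1$. We enlarge $\Sigma$ by finitely many orbits so that, over $\Ha\setminus\Sigma$, the divisor $Z$ is an unramified covering. Over a small disc in $\Ha\setminus\Sigma$, it is then the disjoint union of the graphs of a set $\mathcal P$ of holomorphic functions. This set is stable under $u\mapsto-u$ and under translation by $\Z\tau+\Z$, and it is finite modulo these translations. We call $u\in\mathcal P$ \emph{torsion} if $u\in\Q\tau+\Q$.

The next lemma is a form of a theorem of Corvaja and Zannier on the relative monodromy of elliptic logarithms (see \cite{CZ}, \cite[Theorem 1.9]{Tr} and \cite{An}). We include a short proof. It uses Shioda's theorem \cite[Theorem 5.1]{Sh} that the elliptic modular surface of a finite index subgroup of $\SL$ not containing $-1$ has only finitely many sections.

\begin{lemma}\label{monodromy}
If $u\in\mathcal P$ is not torsion, then some loop in $\Ha\setminus\Sigma$ continues $u$ to $u+N\tau$ with $N\in\Z\setminus\{0\}$.
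\end{lemma}

\begin{proof}
The horizontal irreducible components of $Z\subset\C\times\Ha$ correspond to the connected components of the covering. They are finite in number modulo $\Z^2$. Let $Z_0$ be the one containing the graph of $u$, and let $\Delta\subset\Z^2$ be its stabilizer. Some subgroup $\Gamma\subset\Gamma(3)$ of finite index maps $Z_0$ to translates of itself, and so preserves $\Delta$. Therefore $\Delta$ either has finite index or is zero. In the first case, the graph of some $u+N\tau$ with $N\neq0$ also lies on $Z_0$, and we are done. We show that in the second case $u$ is torsion.

The components with trivial stabilizer have finitely many sheets, and they are permuted by the Jacobi group. For $\tau\notin\Sigma$, let $D(\tau)$ be the largest diameter of the fibre over $\tau$ of such a component. Then $D(\gamma\tau)=D(\tau)/|c\tau+d|$, and $\log D$ is subharmonic. Hence
\[s:=\log D-\tfrac12\log v\]
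is subharmonic and $\SL$-invariant. Near a point of $\Sigma$, the sheets are given by convergent Puiseux series without polar part, since the horizontal part of $Z/\Z^2$ is proper and finite over $\Ha$. So $s$ extends to $\Ha$ by (P2).

For large $v$, Lemma \ref{denominator} shows that $Z$ avoids $\lambda\in\lambda_0+\Z$. Modulo $1$, there are finitely many sheets $w$ between two consecutive such levels, and they are permuted by $\tau\mapsto\tau+1$. Thus each $e(w)$ is a holomorphic function of some $q^{1/N}$, bounded above and below by powers of $|q|$. This gives $w=\alpha\tau+O(1)$ with $\alpha\in\Q$, and so $D=O(v)$ on $\F$.

By (P2) and (P5), applied in the coordinate $j(\tau)$, the function $s$ is constant. The constant must be $-\infty$, because $\frac12\log v$ is not subharmonic. Therefore $D=0$, and $Z_0$ has only one sheet. Since $Z$ is algebraic modulo the Jacobi group, $Z_0$ defines a section of the elliptic modular surface of $\Gamma$. By Shioda's theorem, this section is torsion.
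\end{proof}

We next isolate the sequences produced by iterating a loop. An \emph{exponential polynomial} is a linear combination of sequences $k\mapsto k^j\beta^k$ on $\Z$ with $j\geq0$ and $\beta\in\C^\times$. It is a \emph{quasi-polynomial} if all the $\beta$ are roots of unity. Fix $\tau_0\in\Ha$. For $a\in\Z\setminus\{0\}$ and $w\in\C$, let $V(a,w)$ be the space of sequences
\[k\longmapsto e\left(-m\left(k^2a^2\tau_0+2kaw\right)\right)p(k),\qquad p\text{ a quasi-polynomial}.\]
It depends only on the pair $(a,w\bmod\Q)$ up to sign. Let $\mathcal V$ be the sum of these spaces, and let $E$ be the shift, $(Es)(k):=s(k+1)$. Then $EV(a,w)=V(a,w+a\tau_0)$.

\begin{lemma}\label{gauss}
The sum $\mathcal V$, taken over the pairs $\pm(a,w\bmod\Q)$, is direct. It contains no non-zero exponential polynomial.
\end{lemma}

\begin{proof}
Suppose that $\sum_{a\geq0}e(-ma^2\tau_0k^2)s_a(k)=0$ is a finite relation with exponential polynomials $s_a$, not all zero. Since $m\neq0$, the numbers $|e(-ma^2\tau_0)|$ are distinct. For the largest of them with $s_a\neq0$, we obtain $s_a(k)=O(e^{-ck^2})$ with $c>0$. This is impossible, as $\sum_{k\geq0}s_a(k)X^k$ is a rational function with a pole. It remains to note that, for fixed $a>0$, different classes $w\bmod\Q$ involve disjoint sets of bases $\beta$.
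\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Write $f:=f_\ell$ and $f^\pm:=f_\ell^\pm$. These are meromorphic Jacobi forms of period $1$. Under $z\mapsto z+k\tau$ with $k\in\Z$, each is multiplied by $(-1)^{k\varepsilon}e(-m(k^2\tau+2kz))$. The function $f^+$ is even, $f^-$ is odd, and both have period $\frac1{2m}$. Choose $Z$ for $f$ and $f^\pm$. From now on we regard the elements of $\mathcal P$ modulo $1$. For $u\in\mathcal P$, put
\[\rho_u^\pm:=2\pi i\res_{z=u}f^\pm(z),\qquad P_u^\pm(x):=2\pi i\res_{t=0}f^\pm(u+t)e(-2mxt).\]
Then $P_u^\pm$ is a polynomial in $x$, which is non-zero exactly when $u$ is a pole of $f^\pm$. Moreover,
\begin{equation}\label{residue}
\rho^\pm_{u+k\tau}=(-1)^{k\varepsilon}e\left(-m\left(k^2\tau+2ku\right)\right)P_u^\pm(k)\qquad(k\in\Z).
\end{equation}

Let $L_y$ be the path from $iy$ to $iy+1$. We have $h_\ell=\int_{L_y}f$ with $y=\im\left(z_0+\frac{\ell\tau_0}{2m}\right)$. Moving $y$ and $\tau_0$ slightly, we may assume that $y\neq0$, that $\tau_0\notin\Sigma$, and that no $u(\tau_0)$ has imaginary part $\pm y$. Avoiding countably many further points $\tau_0$, we may also assume the following.
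\begin{itemize}
\item If $u,w\in\mathcal P$ and $u(\tau_0)-w(\tau_0)\in\Q$, then $u-w$ is constant.
\item If $P_u^+$ does not vanish for all $\tau$, then it is a non-zero polynomial at $\tau_0$.
\end{itemize}

\emph{Step 1: analytic continuation.} The sum $f^++f^-$ is an average of real translates of $f$, so it has the same integral over $L_y$. Applying the residue theorem to the odd function $f^-$ between $L_y$ and $L_{-y}$, we find
\begin{equation}\label{split}
h_\ell=\int_{L_y}f^+-\frac{\sgn(y)}2\sum_{u\in B}\rho_u^-,
\end{equation}
where $B$ is the finite set of $u\in\mathcal P$ with $|\im u(\tau_0)|<|y|$.

If $\mathcal C\subset\mathcal P$ differs by a finite set from $\{\im u>0\}$, define
\[I_{\mathcal C}:=\int_{L_{y'}}f^++\sum_{\substack{u\in\mathcal C\\ \im u<y'}}\rho_u^+-\sum_{\substack{u\notin\mathcal C\\ \im u>y'}}\rho_u^+,\]
where $L_{y'}$ is any horizontal path missing $Z$. By the residue theorem, this does not depend on $y'$. The definition makes sense near every point of $\Ha\setminus\Sigma$. So $I_{\mathcal C}$ continues along every path there, simply by continuing the elements of $\mathcal C$. The integral in \eqref{split} is $I_{\mathcal C}$ for $\mathcal C:=\{\im u(\tau_0)>y\}$. This proves the continuation of $h_\ell$ claimed in the introduction.

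The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. Also (ii) implies (iii), because all branches satisfy the same equation. We now assume (iii).

\emph{Step 2: iterating a loop.} The loops which fix $\mathcal P$ pointwise modulo $\Z\tau$ form a subgroup of finite index in $\pi_1(\Ha\setminus\Sigma,\tau_0)$. Such a loop continues $u$ to $u+a_u\tau$, where $a_u\in\Z$ depends homomorphically on the loop. There are only finitely many different homomorphisms $a_u$. By Lemma \ref{monodromy}, applied after passing to a power of the loop it provides, those with $u$ not torsion are non-zero. We can therefore fix one loop $\omega$ in this subgroup with $a_u\neq0$ for every non-torsion $u$. For torsion $u$ we have $a_u=0$. Furthermore, $a_w=\pm a_u$ whenever $w\mp u\in\Q\tau+\Q$.

Continuation along $\omega$ adds $\sum_u\nu(u)\rho_u^+$ to $I_{\mathcal C}$, where
\[\nu(u):=\mathbf 1_{\mathcal C}(u-a_u\tau)-\mathbf 1_{\mathcal C}(u).\]
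The function $\nu$ has finite support and vanishes at torsion $u$. Telescoping gives
\begin{equation}\label{flux}
\sum_{j\in\Z}\nu(u+ja_u\tau)=-\sgn(a_u).
\end{equation}
For non-torsion $u$, let $R_u^\pm(k):=\rho^\pm_{u+ka_u\tau}(\tau_0)$. By \eqref{residue}, we have $R_u^\pm\in V(a_u,u(\tau_0))$. Let $H(k)$ be the value at $\tau_0$ of the continuation of $h_\ell$ along $\omega^k$, and let $B'$ be the set of non-torsion elements of $B$. Then \eqref{split} gives
\[(E-1)H=\sum_w\nu(w)R_w^+-\frac{\sgn(y)}2(E-1)\sum_{w\in B'}R_w^-\in\mathcal V.\]
By (iii), $\omega$ acts as an invertible linear map on a finite-dimensional space containing $h_\ell$. So $H$ is an exponential polynomial. Lemma \ref{gauss} now yields
\begin{equation}\label{relation}
\sum_w\nu(w)R_w^+=\frac{\sgn(y)}2(E-1)\sum_{w\in B'}R_w^-.
\end{equation}

\emph{Step 3: the poles of $f^+$.} Fix a non-torsion $u\in\mathcal P$. The spaces $V_j:=V(a_u,u(\tau_0)+ja_u\tau_0)$, for $j\in\Z$, are distinct summands of $\mathcal V$. For $s\in\mathcal V$, let $s_j$ be its component in $V_j$, and define
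\[\mathcal L(s):=\sum_{j\in\Z}s_j(-j).\]
Since $(Es)_{j+1}=E(s_j)$, we have $\mathcal L\circ E=\mathcal L$. Hence $\mathcal L$ annihilates the right side of \eqref{relation}.

By the choice of $\tau_0$, we have $V(a_w,w(\tau_0))=V_j$ exactly when $w=w_0+ja_{w_0}\tau$ with $w_0\equiv\pm u\bmod\Q$. In this case $\mathcal L(R_w^+)=\rho^+_{w_0}(\tau_0)$. Applying $\mathcal L$ to \eqref{relation} and using \eqref{flux}, we obtain
\[0=\sum_{w_0\equiv\pm u\bmod\Q}\sgn(a_{w_0})\rho^+_{w_0}(\tau_0)=2\sgn(a_u)\sum_{w_0\equiv u\bmod\Q}\rho^+_{w_0}(\tau_0).\]
Here we used $a_{-w}=-a_w$ and $\rho^+_{-w}=-\rho^+_w$. The sums are finite.

The same identity holds with $u+k\tau$ in place of $u$, for every $k\in\Z$. By \eqref{residue}, this means that at $\tau_0$
\[\sum_{\substack{r\in\Q/\Z\\u+r\in\mathcal P}}e(-2mkr)P^+_{u+r}(k)=0\qquad(k\in\Z).\]
The terms with base $e(-2mr)=1$ must sum to zero by themselves. If $u$ were a pole of $f^+$, then by $\frac1{2m}$-periodicity their sum would be $2|m|P_u^+\neq0$. Hence $f^+$ has torsion poles.

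\emph{Step 4: conclusion.} The left side of \eqref{relation} is now zero. So $\sum_{w\in B'}R_w^-$ is a constant sequence in $\mathcal V$, and it vanishes by Lemma \ref{gauss}. In particular $\sum_{w\in B'}\rho_w^-(\tau_0)=0$. This holds for all but countably many $\tau_0$ in a small disc, and hence identically.

The remaining residues in \eqref{split} are taken at torsion points, so they lie in $\mathcal Q$. The integral in \eqref{split} is the $\ell$-th Fourier coefficient of
\[q^{\frac{\ell^2}{4m}}\zeta^\ell f^+\left(z+\frac{\ell\tau}{2m}\right),\]
which satisfies \eqref{ell} and has torsion poles. Lemma \ref{torsioncase} gives (iv).

Finally, for the canonical contour we have $h_\ell=\int_{L_0}f=\int_{L_0}f^+$. If $f^+$ has torsion poles, then Lemma \ref{torsioncase} again gives (iv).
\end{proof}

\subsection{Several elliptic variables}
We first measure the cost of reaching a translate of $\F$. For $\gamma\in\SL$ with bottom row $(c,d)$, put $\|\gamma\|:=\sqrt{c^2+d^2}$. Let
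\[S:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad U:=\begin{pmatrix}1&0\\1&1\end{pmatrix}.\]
A \emph{chain} for $\gamma$ is a sequence $\gamma_0,\dots,\gamma_k=\gamma$ with $\gamma_0\in\pm T^\Z$ and $\gamma_{i-1}^{-1}\gamma_i\in\{S^{\pm1},T^{\pm1},U^{\pm1}\}$. Let $\kappa(\gamma)$ be the minimum of $\sum_i\|\gamma_i\|$ over all chains. Then $\kappa(\gamma)\geq\|\gamma\|\geq1$, and $\kappa(\gamma\gamma')\ll_{\gamma'}\kappa(\gamma)$ for each fixed $\gamma'$. For a cusp $r\in\Q\cup\{\infty\}$, define
\[K(r):=\sup_{\gamma\infty=r}\frac{\kappa(\gamma)}{\|\gamma\|^2}.\]

\begin{lemma}\label{cost}
The function $K$ is bounded, and $K(r)\to0$ as $r$ tends to any irrational real number $\xi$.
\end{lemma}

\begin{proof}
After at most two right multiplications of $\gamma$ by $S^{\pm1}$, its bottom entries are non-negative. As long as both are positive, subtract the column with the smaller bottom entry from the other column. This is a right multiplication by $T^{-1}$ or $U^{-1}$. It does not increase $\|\cdot\|$, and it lowers $c+d$ by $\min(c,d)$. Given $M\geq1$, stop at the first matrix $\gamma'=\left(\begin{smallmatrix}a'&b'\\c'&d'\end{smallmatrix}\right)$ with $\min(c',d')<M$. Then
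\begin{equation}\label{euclid}
\kappa(\gamma)\leq\kappa(\gamma')+2\|\gamma\|+\frac{2\|\gamma\|^2}M.
\end{equation}
For $M=1$, the bottom row of $\gamma'$ is $(0,1)$ or $(1,0)$, so $\kappa(\gamma')\leq2$. Thus $K\leq6$.

Now fix any $M$. If $r=\gamma\infty$ is close enough to $\xi$, then it has distance at least some $\varrho=\varrho(M,\xi)>0$ from all fractions with denominator less than $M$. Up to sign, the columns of $\gamma$ are non-negative combinations of those of $\gamma'$. If $c'd'\neq0$, it follows that $r$ lies between $a'/c'$ and $b'/d'$, whence $1/(c'd')\geq\varrho$. If $c'd'=0$, then $\|\gamma'\|=1$. In both cases, $\kappa(\gamma')\leq6\|\gamma'\|^2$ is bounded in terms of $M$ and $\xi$. On the other hand, $\|\gamma\|$ is at least the denominator of $r$, which tends to infinity. So \eqref{euclid} gives $\limsup_{r\to\xi}K(r)\leq2/M$.
\end{proof}

\begin{lemma}\label{maximum}
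Let $G\geq0$ be subharmonic on $\Ha$ and zero for large $v$. Suppose that $G(\tau)\leq C\kappa(\gamma)v$ for all $\gamma\in\SL$ and $\tau\in\gamma\F$. Then $G=0$.
\end{lemma}

\begin{proof}
For $w\in\F$ we have $|cw+d|^2\geq\frac12\|\gamma\|^2$, and hence
\begin{equation}\label{linear}
G(\gamma w)\leq2CK(\gamma\infty)\im(w).
\end{equation}
Replacing $\gamma$ by $\gamma T^j$, we see that \eqref{linear} also holds on the whole half-plane $\im(w)\geq1$.

Let $c\neq0$. On the ray $w=it$, $t\geq1$, we have the better bound $G(\gamma w)\leq C\kappa(\gamma)/t$. By (P3), applied to the quarter-planes on either side of this ray, $G(\gamma w)$ is bounded on $\im(w)\geq1$. Now (P4) and \eqref{linear} give
\begin{equation}\label{horoball}
G(\gamma w)\leq2CK(\gamma\infty)\qquad(w\in\F,\ c\neq0).
\end{equation}
On the translates of $\F$ with $c=0$, the function $G$ is bounded, by \eqref{linear} and its vanishing for large $v$. Thus $G$ is bounded on $\Ha$.

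Let $\tau=\gamma w$, with $w\in\F$, tend to an irrational $\xi\in\R$. Eventually $c\neq0$, and then $\tau$ lies in the closed disc of diameter $2/(\sqrt3c^2)$ tangent to $\R$ at $\gamma\infty$. For bounded $|c|$, these discs form a locally finite family which misses $\xi$. So $|c|\to\infty$ and $\gamma\infty\to\xi$. By \eqref{horoball} and Lemma \ref{cost}, we get $G(\tau)\to0$. The claim follows from (P4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume (iii). A hyperplane $a\cdot z=\alpha\tau+\beta$ is given by $a\cdot\lambda=\alpha$ and $a\cdot\mu=\beta$. If it is polar, then it misses \eqref{tube}, so $a\cdot\lambda_0\neq\alpha$. Hence the torus $\lambda=\lambda_0$ meets no horizontal polar component for any $\tau$, and the integral defining $c_\ell$ is meromorphic on $\Ha$. This is (i), which clearly implies (ii).

Now assume (ii), and let $B\subset\Z^n$ be a finite set containing $0$ and the exceptional $\ell$. Choose $Z$ and $\Sigma$ as in Lemmas \ref{denominator} and \ref{isotopy}. We move $\lambda_0$ slightly, decrease $\delta$ and increase $v_0$, so that \eqref{tube} misses $Z$ and $\Sigma$ lies below height $v_0$. This does not change the $c_\ell$.

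\emph{Step 1: transport of the cycle.} Identify $(\C/\Z)^n$ with $\R^n\times(\R/\Z)^n$ by means of $z=\lambda\tau+\mu$. An isotopy along a path starting in $\{v>v_0\}$ lifts to this space. It carries the torus $\lambda=\lambda_0$ through a continuous family of compact $n$-cycles which avoid $Z$. The integrals of the closed form $\phi\,e(-\ell\cdot z)\,dz$ over their homology classes continue $c_\ell$ analytically along the path. By (ii), the $c_\ell$ with $\ell\notin B$ are therefore single-valued and holomorphic on $\Ha\setminus\Sigma$.

Suppose that the final cycle lies in $|\lambda-\lambda_0|<R$. Replacing it by a nearby smooth cycle, we obtain
\begin{equation}\label{cauchy}
|c_\ell(\tau)|\leq C'\exp\left(2\pi v\left(\ell\cdot\lambda_0+R|\ell|\right)\right)
\end{equation}
near the endpoint of the path, with $C'$ independent of $\ell$.

We claim that for $\tau\in\gamma W_j\setminus\Sigma$ one can take $R\ll\kappa(\gamma)$, uniformly in $\gamma$ and $\tau$. Fix $\tau_*$ with $\im(\tau_*)>v_0$. Fix paths in $\Ha\setminus\Sigma$, together with isotopies, from $\tau_*$ to its images under $S^{\pm1},T^{\pm1},U^{\pm1}$, and from $\tau_*$ to one point of each $W_j\setminus\Sigma$. The sets $W_j\setminus\Sigma$ are connected. So by Lemma \ref{isotopy}(ii), each of their points can be reached from $\tau_*$ in $\Ha\setminus\Sigma$ with uniformly bounded displacement.

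If $\Theta_t$ is an isotopy along $p$, then $\gamma_*\Theta_t\gamma_*^{-1}$ is one along $\gamma p$. By \eqref{betti}, it moves the coordinate $\lambda$ by at most $\|\gamma\|$ times the displacement of $\Theta_t$. Take a minimal chain $\gamma_0,\dots,\gamma_k=\gamma$. The point $\gamma_0\tau_*$ has height greater than $v_0$, so we may start there with the torus $\lambda=\lambda_0$. We pass through $\gamma_1\tau_*,\dots,\gamma_k\tau_*$ to $\tau$ along translates of the paths above. In total, $\lambda$ moves by $O(\sum_i\|\gamma_i\|)$. This proves the claim.

\emph{Step 2: convergence of the Fourier series.} For $\ell\notin B$, the function
\[G_\ell(\tau):=\max\left(0,\ \frac{\log|c_\ell(\tau)|-2\pi v\,\ell\cdot\lambda_0}{2\pi|\ell|}+\delta v\right)\]
is subharmonic on $\Ha\setminus\Sigma$, since $v$ is harmonic. By \eqref{cauchy}, these functions are locally uniformly bounded. Let $G$ be the upper semicontinuous regularization of $\limsup_{|\ell|\to\infty}G_\ell$. It is subharmonic by (P1). For $v>v_0$ we may compute $c_\ell$ on the torus $\lambda=\lambda_0-\delta\ell/|\ell|$, which shows that $G=0$ there.

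By Step 1, we have $G(\tau)\ll\kappa(\gamma)v$ for almost every $\tau\in\gamma\F$, uniformly in $\gamma$. The translates of $\F$ which meet $\gamma\F$ are the $\gamma\gamma'\F$, with $\gamma'$ in a fixed finite set, and $\kappa(\gamma\gamma')\ll\kappa(\gamma)$ for these. The sub-mean value inequality on small discs therefore extends the bound to all of $\gamma\F\setminus\Sigma$. By (P2), $G$ extends to $\Ha$, with a bound of the same form. Lemma \ref{maximum} gives $G=0$.

By (P1), $G_\ell\to0$ locally uniformly. Since
\[|c_\ell(\tau)e(\ell\cdot z)|\leq\exp\Big(2\pi|\ell|\big(G_\ell(\tau)+v|\lambda-\lambda_0|-\delta v\big)\Big),\]
the series $\sum_{\ell\notin B}c_\ell(\tau)e(\ell\cdot z)$ converges to a holomorphic function on the connected open set
\[\Omega:=\{(z,\tau):|\lambda-\lambda_0|<\delta,\ \tau\notin\Sigma\}.\]

Let $\chi$ be the difference between $\phi$ and this series. For $v>v_0$ it equals $\sum_{\ell\in B}c_\ell(\tau)e(\ell\cdot z)$. By the identity theorem, it is annihilated on all of $\Omega$ by each of the operators $\prod_{\ell\in B}(\partial_{z_j}-2\pi i\ell_j)$. At a generic point of a horizontal polar component, some $\partial_{z_j}$ is transversal, and the corresponding operator would raise the order of the pole. Hence $\chi$, and with it $\phi$, has no horizontal poles in $\Omega$. Let $D$ be the union of the horizontal polar components of $\phi$. The points with $\tau\notin\Sigma$ are dense in $D$, so
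\begin{equation}\label{avoid}
D\cap\{|\lambda-\lambda_0|<\delta\}=\emptyset.
\end{equation}

\emph{Step 3: the shape of $D$.} For some $N\geq1$, the set $D$ is invariant under $(N\Z)^{2n}$, $T^N$ and $U^N$. Take a point of $D$ with coordinates $(\lambda,\mu)$. By \eqref{betti}, $D$ contains points with first coordinate equal to any element of $\lambda+N\Z\mu+N\Z^n$. If $1,\mu_1,\dots,\mu_n$ were linearly independent over $\Q$, then this set would be dense in $\R^n$ by Kronecker's theorem, contrary to \eqref{avoid}. So every point of $D$ satisfies a relation $a\cdot\mu=b$ with $a\in\Z^n\setminus\{0\}$ and $b\in\Z$.

Let $D_0$ be an irreducible component of $D$. By Baire's theorem, one such relation holds on a connected open subset of its smooth locus. There the holomorphic function $(a\cdot z-b)/\tau$ equals $a\cdot\lambda$. It is thus real, and hence a constant $\alpha$. It follows that $D_0=\{a\cdot z=\alpha\tau+b\}$. Applying powers of $T^N$ and real translations, we find that $D$ contains all the hyperplanes
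\[a\cdot z=\alpha\tau+b',\qquad b'\in b+N\alpha\Z+N(a\cdot\Z^n).\]
These form a locally finite family only if $\alpha\in\Q$. This proves (iii).
\end{proof}

\subsection{Higher degree and the corollaries}

\begin{proof}[Proof of Theorem \ref{main3}]
Write $\phi=\psi_1/\psi_2$, and let $\mathcal T$ be the open set of those $\tau$ with $\im(\tau)\in t\mathcal Y$ for some $t>v_0$. Suppose that the union $D$ of the horizontal polar components is not empty. Modulo a lattice, $D$ is proper over $\Ha_g$, so its image is analytic by Remmert's theorem. The image contains an open set and is thus all of $\Ha_g$.

We may therefore choose a generic point of $D$ above $\mathcal T$. After renumbering the entries of $z$ as $(z_1,z')$, we have near this point
\[\phi=\frac{\text{a holomorphic unit}}{\left(z_1-F(z',\tau)\right)^k}\]
with $k\geq1$ and $F$ holomorphic. We may also assume that $\psi_2(\,\cdot\,;\tau)\not\equiv0$ for all nearby $\tau$.

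Consider a nearby point $\tau=X+itY$, where $X$ and $Y\in\mathcal Y$ are rational symmetric matrices and $t>v_0$. Such points are dense. The curve $w\mapsto X+wY$, $w\in\Ha$, is equivariant for the embedding
\[\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto\begin{pmatrix}I&X\\0&I\end{pmatrix}\begin{pmatrix}aI&bY\\cY^{-1}&dI\end{pmatrix}\begin{pmatrix}I&-X\\0&I\end{pmatrix}\]
of $\mathrm{SL}_2(\Q)$ in $\mathrm{Sp}_{2g}(\Q)$, and the factor of automorphy along it is $(cw+d)I$. Hence the $\psi_i(z;X+wY)$ are holomorphic Jacobi forms on $\C^{rg}\times\Ha$ in the sense of Section \ref{JacobiS}. The condition at the cusps holds because translates of the $\psi_i$ by $\mathrm{Sp}_{2g}(\Q)$ are again holomorphic Jacobi forms, by the Koecher principle \cite{Zi}.

Thus $\phi(z;X+wY)$ is a meromorphic Jacobi form of degree one. It is holomorphic where $\im(w)>v_0$ and $\im(z)/\im(w)\in\mathcal UY$, and its Fourier coefficients there are the $c_\ell(X+wY)$. The curve meets $\mathcal T$, so it is not contained in the polar set of any of the continued $c_\ell$. Therefore condition (ii) of Theorem \ref{main2} holds, and the restricted form has torsion poles. In particular, $F(z',\tau)$ is an affine function of $z'$. By density, this is true for all nearby $\tau$.

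Choose such a $\tau$ for which $A_\tau:=\C^g/(\Z^g\tau+\Z^g)$ is a simple abelian variety, as is the case for very general $\tau$. The zero set of $\psi_2(\,\cdot\,;\tau)$ contains an affine hyperplane, together with its translates under a sublattice of finite index in the period lattice of $A_\tau^r$. These translates form a locally finite family. So the linear form defining the hyperplane maps the period lattice onto a lattice in $\C$. This gives a surjection from $A_\tau^r$ onto an elliptic curve, which is impossible as $A_\tau$ is simple of dimension $g\geq2$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{growth} and \ref{K3}]
If $\limsup|a(k)|^{1/k}\leq1$, then the series converges on $\Ha$, and Theorem \ref{main1} gives Corollary \ref{growth}.

The two forms $\phi$ in Corollary \ref{K3} are even and satisfy \eqref{ell} with $m=\mp1$ and $\varepsilon=0$. It follows from \eqref{ell} that each $f_\ell$ is even, so $f_\ell^+(z)=\frac12\left(f_\ell(z)+f_\ell\left(z+\frac12\right)\right)$. We have $\phi_{0,1}=\zeta+10+\zeta^{-1}+O(q)$. Modulo the lattice, $\phi$ therefore has two poles, at which $\zeta\to-5\pm2\sqrt6$ as $v\to\infty$. These limits are not roots of unity, so the poles are not torsion. Nor do the two poles differ by $\frac12$ modulo the lattice, so no cancellation occurs in $f_\ell^+$. Hence condition (iii) of Theorem \ref{main1} fails.
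\end{proof}

\begin{proof}[Proof of Corollary \ref{blocks}]
If $\psi$ is such a product, then all poles of $1/\psi$ lie on torsion hyperplanes. As in the first paragraph of the proof of Theorem \ref{main2}, the $c_\ell$ are then holomorphic on $\Ha$.

Conversely, suppose that the $c_\ell$ are holomorphic on $\Ha$. By Theorem \ref{main2}, the horizontal zeros of $\psi$ are torsion hyperplanes. The group $\SL$ is transitive on the elements of given order in $(\Q/\Z)^2$. So the horizontal divisor of $\psi$ is a finite sum of divisors
\[H_{a,N}:=\{a\cdot z\text{ has exact order }N\text{ modulo }\Z\tau+\Z\}\]
with $a$ primitive. The divisor of $\vartheta(Na\cdot z)$ is $\sum_{d\mid N}H_{a,d}$. By M\"obius inversion, as in \cite{GSZ}, there is a product $\Pi=\prod_a\vartheta(a\cdot z)^{\nu(a)}$ whose divisor is the horizontal divisor of $\psi$.

For generic $\tau$, the quotient $\psi/\Pi$ is entire in $z$ and has no zeros. By the elliptic transformation law, the second derivatives of its logarithm are constant. Periodicity up to sign under $\Z^n$ gives $\psi/\Pi=F(\tau)e(r\cdot z)$ with $r\in\frac12\Z^n$, and the transformation under $\Z^n\tau$ forces $r=0$. Here $F$ is a weakly holomorphic modular form on $\SL$ with a multiplier of finite order. The Fourier coefficients of $1/\Pi$ are the $Fc_\ell$, and they have no common zero in $\Ha$. So $F$ has no zeros, and by the valence formula it is a constant times a power of $\eta$.
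\end{proof}

\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e, \emph{On relative integral monodromy of abelian logarithms and normal functions}, arXiv:2501.07691.

\bibitem{BCR} K. Bringmann, T. Creutzig, and L. Rolen, \emph{Negative index Jacobi forms and quantum modular forms}, Res. Math. Sci. \textbf{1} (2014).

\bibitem{BF} K. Bringmann and A. Folsom, \emph{Almost harmonic Maass forms and Kac--Wakimoto characters}, J. Reine Angew. Math. \textbf{694} (2014).

\bibitem{BKMN} K. Bringmann, J. Kaszian, A. Milas, and C. Nazaroglu, \emph{Integral representations of rank two false theta functions and their modularity properties}, arXiv:2101.02902.

\bibitem{BKMZ} K. Bringmann, J. Kaszian, A. Milas, and S. Zwegers, \emph{Rank two false theta functions and Jacobi forms of negative definite matrix index}, Adv. in Appl. Math. \textbf{112} (2020).

\bibitem{BRZ} K. Bringmann, L. Rolen, and S. Zwegers, \emph{On the Fourier coefficients of negative index meromorphic Jacobi forms}, arXiv:1501.04476.

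\bibitem{CZ} P. Corvaja and U. Zannier, \emph{Unramified sections of the Legendre scheme and modular forms}, J. Geom. Phys. \textbf{166} (2021).

\bibitem{DMZ} A. Dabholkar, S. Murthy, and D. Zagier, \emph{Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DMM} L. van den Dries, A. Macintyre, and D. Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. \textbf{140} (1994).

\bibitem{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progr. Math. \textbf{55}, Birkh\"auser, 1985.

\bibitem{GSZ} V. Gritsenko, N.-P. Skoruppa, and D. Zagier, \emph{Theta blocks}, J. Eur. Math. Soc. \textbf{28} (2026), 113--169.

\bibitem{vI} J.-W. van Ittersum, \emph{The Bloch--Okounkov theorem for congruence subgroups and Taylor coefficients of quasi-Jacobi forms}, arXiv:2102.12964.

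\bibitem{Ol} R. Olivetto, \emph{On the Fourier coefficients of meromorphic Jacobi forms}, arXiv:1210.7926.

\bibitem{PS} Y. Peterzil and S. Starchenko, \emph{Uniform definability of the Weierstrass $\wp$ functions and generalized tori of dimension one}, Selecta Math. \textbf{10} (2004).

\bibitem{Ra} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{Sh} T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24} (1972).

\bibitem{Tr} F. Tropeano, \emph{Monodromy of elliptic logarithms: some topological methods and effective results}, arXiv:2402.07741.

\bibitem{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976).

\bibitem{Zi} C. Ziegler, \emph{Jacobi forms of higher degree}, Abh. Math. Sem. Univ. Hamburg \textbf{59} (1989).

\bibitem{Zw} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht, 2002, arXiv:0807.4834.

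\end{thebibliography}

\end{document}
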